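# A Constant Approximation for Generalized Point-to-Point Connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *generalized point-to-point connection* problem (GP2P), each vertex of a graph with edge costs carries an integer charge. The task is to buy a cheapest set of edges in which every connected component has nonnegative total charge. The problem contains both Steiner forest and $k$-MST, and the best ratio previously known to us is $O(\log n)$. We give a deterministic polynomial time $(8+\varepsilon)$-approximation, and an $8$-approximation when the charges are polynomially bounded. The same ratios hold if all demands must still be met after the failure of any $\alpha$ suppliers, with $\alpha$ part of the input. Both results follow from a reduction to the single-root case that applies to every component constraint closed under disjoint union.

## Introduction

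### The generalized point-to-point connection problem

Consider a network with supplies at some vertices and demands at others. A link is paid for once and can then carry any amount of flow. The demands can be met exactly when each connected component of the purchased network holds at least as much supply as demand. Finding the cheapest such network is the GP2P problem. We treat supplies as positive charges and demands as negative ones.

Two classical problems are special cases. Giving the terminals of the $i$-th pair the charges $2^i$ and $-2^i$ yields Steiner forest. Giving a root the charge $-(k-1)$ and all other vertices the charge $1$ yields rooted $k$-MST. Each has a 2-approximation, but it has been open whether their common generalization admits any constant ratio. We show that it does, with ratio $8+\varepsilon$. We then extend the algorithm to $\alpha$ supplier failures and to other component constraints.

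Our algorithm resembles in outline the scheme of Chechik and Peleg [5] for robust fault-tolerant facility location. They solve an easier problem, concentrate the demand of each resulting cluster at one vertex, and repair the solution by solving a *concentrated* problem. Their repairs are cheap because they can be charged to disjoint parts of an optimal solution. Here the easier problem is Steiner forest, and the concentrated problem has a single demand vertex.

The main difficulty is deciding which vertices to concentrate together. We read this decision off the Gomory–Hu tree of a fractional point, which also gives a laminar family of regions in which to make the repairs. Any feasible solution pays, with disjoint sets of edges, for the repairs in all the regions that it does not cross. So if the repairs are expensive, we obtain a linear inequality that cuts off the fractional point, and we try again.

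### Related Work

When the charges sum to zero, the primal-dual method of Goemans and Williamson [11] gives ratio 2. In general its cut relaxation, which asks for one unit of edge value across every set of negative charge, is too weak. On a unit-cost star with charge $-k$ at the center and $2k$ leaves of charge $1$, the optimum is $k$, yet the value $1/(k+1)$ on every edge satisfies all the cuts.

Hajiaghayi, Khandekar, Kortsarz and Nutov [14] gave an $O(\log n)$-approximation for GP2P with polynomially bounded charges, and better ratios when the total surplus is small. Friggstad, Salavatipour and Sun [8] made the logarithmic ratio polynomial time for arbitrary charges. They also obtained constant ratios in special cases, including a constant number of demand vertices.

The closest work is that of Nutov [16], on covering *disjointness-compliable* set families. These are the families whose non-members are closed under disjoint union. He obtains ratio $O(\beta\log\tau)$, where $\tau$ is the number of minimal members and $\beta$ is the ratio for the single-root case. For GP2P this is a deterministic $O(\log n)$-approximation. We know of no sublogarithmic ratio for general GP2P. Our reduction, stated with a closely related single-root problem, has ratio $2\beta+4$.

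Several of our ingredients are borrowed. Alternating rounding attempts with cuts inside the ellipsoid method goes back to Carr, Fleischer, Leung and Phillips [6], and was applied to facility location by An, Singh and Svensson [2]. Connecting the vertices whose fractional connectivity exceeds a threshold is familiar from prize-collecting problems [4]. The reduction from prizes to $k$-MST follows Johnson, Minkoff and Phillips [15]. Guessing a few vertices close to all of an optimal tree is due to Arora and Karakostas [3]. The formula in Lemma 3.1 is the standard one for sums of largest entries [17].

## 1 Preliminaries

An instance of GP2P is $I=\langle G,c,b\rangle$. Here $G=(V,E)$ is an undirected graph on $n$ vertices, the edge costs $c(e)$ are nonnegative integers, and the charges $b(v)$ are integers. Functions are extended to sets by summation. For $z\in\mathbb R^E$ we write $c(z)=\sum_e c(e)z(e)$.

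Call $A\subseteq V$ *good* if $b(A)\ge0$. An edge set $F$ is *feasible* if every component of $(V,F)$, including every isolated vertex, is good. Outside Section 2.1, the only property of good sets that the algorithm uses is the following.

> **(U)** A union of pairwise disjoint good sets, including the empty union, is good.

By (U), a superset of a feasible set is feasible. We may therefore assume that $E$ is feasible, and we denote the minimum cost of a feasible set by $C^*$.

Let $\delta(A)$ be the set of edges with exactly one end in $A$. We say that $F$ *crosses* $A$ if $F\cap\delta(A)\neq\emptyset$. We use four published results.

**Fact 1** (Garg [9]). Given a connected graph with nonnegative edge costs and at least $k$ vertices, one can find in polynomial time a tree with at least $k$ vertices whose cost is at most twice the minimum.

**Fact 2** (Agrawal, Klein and Ravi [1]; Goemans and Williamson [11]). Let $K_1,K_2,\dots$ be disjoint vertex sets. Suppose that $x\ge0$ satisfies $x(\delta(A))\ge1$ whenever $A$ separates two vertices of the same $K_i$. Then one can find in polynomial time an edge set of cost at most $2c(x)$ in which each $K_i$ lies within one component.

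**Fact 3** (Gomory and Hu [10]). Given rational $z\ge0$, one can find in polynomial time a tree $\Gamma$ on $V$ with the following property. For each edge $uv$ of $\Gamma$, the side $A$ of $\Gamma-uv$ containing $u$ minimizes $z(\delta(A))$ among all sets separating $u$ from $v$. We call this minimum the *value* of $uv$.

**Fact 4** (the ellipsoid method [13, Chapter 6]). Let $\mathcal Q$ be the convex hull of a subset of $\{0,1\}^E$. Suppose that a polynomial time procedure, given a rational point $z$, either stops with success or returns an inequality that is valid for $\mathcal Q$ and violated by $z$. Suppose also that the encoding length of these inequalities is polynomial in the instance size. Then in polynomial time one can either make the procedure succeed or conclude correctly that $\mathcal Q=\emptyset$.

Fact 4 is the usual consequence of the nonemptiness algorithm in [13]. If the procedure never succeeds, its answers are legal separations both for $\mathcal Q$ and for the empty polyhedron. That algorithm must then declare its input empty, and so $\mathcal Q$ is empty.

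## 2 A constant approximation algorithm for GP2P

### 2.1 The concentrated supply problem and its approximation

An instance of the *concentrated supply* problem is a triple $\langle D,\mathcal P,K\rangle$. Here $D\subseteq V$, $\mathcal P$ is a partition of $D$, and $K\in\mathcal P$. Every part other than $K$ is good.

For a set $J$ of edges with both ends in $D$, contract each part in the graph $(D,J)$, and let $K(J)$ be the union of the parts reachable from $K$. The set $J$ is a *solution* if $K(J)$ is good. We seek a solution of minimum cost. Parts are contracted for free, even if they are not connected inside $D$.

This is a special case of the *quota* problem. There we are given a graph on $m$ vertices with edge costs, nonnegative integer prizes $p(v)$, a nonempty set $M$ of required vertices, and an integer $Q$. We seek a cheapest tree that contains $M$ and has total prize at least $Q$. For concentrated supply, the vertices are the parts and
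$$M=\{K\},\qquad p(K)=0,\qquad p(P)=b(P)\ \text{ for }P\ne K,\qquad Q=-b(K).$$

A quota instance has a solution exactly when $M$ lies in one component whose prize is at least $Q$. We test this first and then restrict the graph to that component.

**Lemma 2.1.** *The quota problem has a 2-approximation running in time polynomial in the input size and the total prize $\Pi$.*

**Proof.** We may assume $Q\ge0$. Add $\Pi+1$ to the prize of every vertex of $M$, and add $|M|(\Pi+1)$ to $Q$. Call the results $p'$ and $Q'$. A tree that misses a vertex of $M$ has $p'$-prize less than $|M|(\Pi+1)$. Hence the solutions are exactly the trees of $p'$-prize at least $Q'$.

Attach $m\,p'(v)$ leaves to each vertex $v$ by edges of cost zero, and set $k=mQ'+1$. A solution extends at no cost to a tree with at least $k$ vertices. Conversely, take a tree with at least $k\ge2$ vertices, and let $T$ be its subtree on the original vertices. Then $m\,p'(T)+m\ge mQ'+1$, so $p'(T)\ge Q'$. Now apply Fact 1. ∎

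Large prizes can be handled when $M$ consists of a single root $r$. If $Q\le0$, the root alone is a solution, so assume $Q>0$. Let $d$ denote shortest path distance.

> **Algorithm $A_{quota}$**
>
> For every set $W\ni r$ with $|W|\le1+2/\varepsilon$, and every $\rho\in\{d(u,v)\}$, start from the original prizes and do the following.
>
> 1. Set to zero the prize of every vertex $v$ with $d(v,W)>\rho$. If the remaining prize is less than $Q$, skip this pair $(W,\rho)$.
> 2. Sort the vertices by nonincreasing prize. Let $L$ be the shortest prefix with $p(L)\ge Q$, and let $\pi>0$ be the prize of its last vertex.
> 3. Let $\hat M=W\cup\{v: p(v)>m\pi\}$ and $\hat Q=\lceil m(Q-p(\hat M))/\pi\rceil$. Let $\hat p(v)=0$ on $\hat M$, and $\hat p(v)=\lceil m\,p(v)/\pi\rceil$ elsewhere.
> 4. Apply Lemma 2.1 to $\hat p,\hat M,\hat Q$, obtaining a tree $T$.
> 5. If $p(T)<Q$, connect one vertex of $L$ not in $T$ to $T$ by a shortest path.
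>
> Return the cheapest tree found.

**Lemma 2.2.** *For fixed $\varepsilon>0$, Algorithm $A_{quota}$ is a polynomial time $(2+\varepsilon)$-approximation.*

**Proof.** Every $\hat p(v)$ is at most $m^2$, so the running time is polynomial. Any tree that contains $\hat M$ and has $p$-prize at least $Q$ has $\hat p$-prize at least $\hat Q$. In particular, a spanning tree shows that the instance in step 4 has a solution.

Rounding up overstates each of at most $m$ prizes by less than $\pi/m$. Hence the tree of step 4 has $p(T)\ge Q-\pi$. If $p(T)<Q$, then $T$ misses a vertex of $L$. This vertex has prize at least $\pi$, and it is within distance $\rho$ of $W$, which $T$ contains. So step 5 meets the quota at extra cost at most $\rho$.

Let $T^*$ be an optimal tree, of cost $C$. Mark $r$, and traverse the doubled tree $T^*$ starting from $r$. Mark the current vertex whenever the length walked since the last mark exceeds $\varepsilon C$. The marked set $W$ has size at most $1+2/\varepsilon$, and
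$$\rho=\max_{v\in T^*}d(v,W)\le\varepsilon C.$$

Consider the iteration with this pair $(W,\rho)$. Step 1 does not change the prize of $T^*$. By the choice of $L$, the total remaining prize is less than $Q+m\pi$. Therefore $T^*$ contains every vertex of prize greater than $m\pi$, and so it contains $\hat M$. It follows that $T^*$ solves the instance in step 4. This iteration produces a tree of cost at most $2C+\rho\le(2+\varepsilon)C$. ∎

We thus have a polynomial time algorithm $A_{conc}$ for concentrated supply. It either reports correctly that there is no solution or returns a $\beta$-approximate one. Here $\beta=2$ for polynomially bounded charges, and in general $\beta$ is any fixed rational number greater than 2.

### 2.2 Rounding a fractional point

For an integer $B\ge0$, let $\mathcal Q_B$ be the convex hull of the incidence vectors of the feasible sets of cost at most $B$. Algorithm $A_{round}$ receives a point $z\in[0,1]^E$ with $c(z)\le B$. It returns either a feasible set or an inequality in the variables $x\in\mathbb R^E$. It has three stages.

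**Stage 1 (concentration).** Compute the tree $\Gamma$ of Fact 3 for $z$, and root it arbitrarily. Delete its edges of value less than $1/2$. Call the vertex sets of the remaining components *classes*. The classes inherit a rooted tree structure from $\Gamma$.

The *region* $D_K$ of a class $K$ is the union of $K$ and all its descendant classes. Two regions are either disjoint or nested. Use Fact 2 to find an edge set $H$ in which every class lies within one component.

**Stage 2 (repair).** Process the classes, children before parents. For each class $K$ we construct a partition $\mathcal P_K$ of $D_K$.

> 1. Let $\mathcal P_K^-$ consist of $K$ and all parts of $\mathcal P_{K'}$, for all children $K'$ of $K$.
> 2. Run $A_{conc}$ on $\langle D_K,\mathcal P_K^-,K\rangle$. If there is no solution, stop and return the inequality
> $$x(\delta(D_K))\ge1. \tag{1}$$
> 3. Otherwise let $J_K$ be the solution found, and put $q_K=c(J_K)$. Obtain $\mathcal P_K$ from $\mathcal P_K^-$ by merging the parts contained in $K(J_K)$ into one part.

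**Stage 3 (test).** If $\sum_Kq_K\le2\beta B$, return $H\cup\bigcup_KJ_K$. Otherwise return the inequality
$$\sum_K q_K\bigl(1-x(\delta(D_K))\bigr)\le\beta B. \tag{2}$$

We first check that the stages are well defined.

**Lemma 2.3.** *Every class $K$ has $z(\delta(D_K))<1/2$, and Stage 1 finds $H$ with $c(H)\le4B$.*

**Proof.** The region of the root class is $V$, and $\delta(V)=\emptyset$. Every other region is one side of a deleted edge of $\Gamma$, so its cut has value less than $1/2$.

Suppose that $A$ separates two vertices of a class. Then it separates the ends of some undeleted edge on the path between them in $\Gamma$. By Fact 3, $z(\delta(A))\ge1/2$. So Fact 2 applies with $x=2z$ and gives $c(H)\le4c(z)\le4B$. ∎

**Lemma 2.4.** *The following hold throughout Stage 2.*

1. *Every part of every $\mathcal P_K$ is good, so each call to $A_{conc}$ receives a legal instance.*
2. *If $K'$ is a proper descendant of $K$, then every part of $\mathcal P_{K'}$ is contained in a part of $\mathcal P_K^-$.*
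3. *Every part of $\mathcal P_K$ lies within one component of the graph formed by $H$ and the sets $J_{K'}$ found so far.*

*Consequently, an edge set returned in Stage 3 is feasible.*

**Proof.** We use induction on the processing order. The only new part of $\mathcal P_K$ is $K(J_K)$, which is good because $J_K$ is a solution. This gives (1). Parts are merged but never split, which gives (2). Each class is connected by $H$, and $J_K$ connects the parts merged at $K$, which gives (3).

The partition at the root class is a partition of $V$ into good sets. By (3), each component of the returned edge set is a union of these sets. It is good by (U). ∎

The next lemma is the main step. Fix any feasible set $F$, and call a class $K$ *closed* if $F$ does not cross $D_K$. For a closed class $K$, let $F_K$ consist of the edges of $F$ that lie inside $D_K$ but not inside the region of any closed proper descendant of $K$.

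**Lemma 2.5.** *The sets $F_K$ are pairwise disjoint. If Stage 2 reaches a closed class $K$, then $F_K$ is a solution of $\langle D_K,\mathcal P_K^-,K\rangle$.*

**Proof.** Take two distinct closed classes. If their regions are disjoint, so are their edge sets. Otherwise one is a descendant of the other, and the ancestor's edge set excludes all edges inside the descendant's region. This proves the first claim.

For the second, let $K_1,\dots,K_h$ be the topmost closed proper descendants of $K$. Their regions are disjoint. Put
$$D_0=D_K\setminus(D_{K_1}\cup\dots\cup D_{K_h}).$$
The set $F$ crosses none of $D_K,D_{K_1},\dots,D_{K_h}$. Hence $D_0$ is a union of components of $(V,F)$, and all edges of these components belong to $F_K$.

Let $U=K(F_K)$. By definition, $U$ is a union of parts of $\mathcal P_K^-$, and $F_K$ does not cross $U$. We examine $U$ piece by piece.

* Since $F_K$ does not cross $U$, the set $U\cap D_0$ is a union of components of $(V,F)$. These are good because $F$ is feasible.
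* By Lemma 2.4(2), each part of $\mathcal P_{K_i}$ is either contained in $U$ or disjoint from it. So $U\cap D_{K_i}$ is a union of parts of $\mathcal P_{K_i}$. These are good by Lemma 2.4(1).

Thus $U$ is a disjoint union of good sets, and it is good by (U). ∎

**Lemma 2.6.** *Algorithm $A_{round}$ returns either a feasible set of cost at most $(2\beta+4)B$, or an inequality that is valid for $\mathcal Q_B$ and violated by $z$.*

**Proof.** A returned edge set is feasible by Lemma 2.4. It costs at most $4B+2\beta B$, by Lemma 2.3 and the test in Stage 3.

Suppose that (1) is returned at class $K$. The concentrated instance at $K$ has no solution, so by Lemma 2.5 every feasible set crosses $D_K$. Hence (1) is valid for $\mathcal Q_B$. By Lemma 2.3, $z$ violates it.

Suppose that (2) is returned, and let $F$ be feasible with $c(F)\le B$. The factor $1-|F\cap\delta(D_K)|$ equals $1$ if $K$ is closed, and is at most $0$ otherwise. By Lemma 2.5 and the guarantee of $A_{conc}$,
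$$\sum_Kq_K\bigl(1-|F\cap\delta(D_K)|\bigr)\le\sum_{K\text{ closed}}q_K\le\beta\sum_{K\text{ closed}}c(F_K)\le\beta\,c(F)\le\beta B.$$
So (2) is valid for $\mathcal Q_B$. On the other hand, Lemma 2.3 and the failed test give
$$\sum_Kq_K\bigl(1-z(\delta(D_K))\bigr)\ge\frac12\sum_Kq_K>\beta B. \qquad ∎$$

### 2.3 An $(8+\varepsilon)$-approximation algorithm for GP2P

> **Algorithm $A_{GP2P}$**
>
> 1. To *test* an integer $B$, apply Fact 4 to $\mathcal Q_B$ with the following procedure. If $z$ violates $0\le x\le1$ or $c(x)\le B$, return a violated one of these inequalities. Otherwise run $A_{round}$, and succeed if it returns an edge set.
> 2. By binary search in $[0,c(E)]$, find $B$ such that the test succeeds at $B$, and either $B=0$ or the test fails at $B-1$.
> 3. Return the edge set found at $B$.

**Theorem 2.7.** *For every fixed $\varepsilon>0$, GP2P has a deterministic polynomial time $(8+\varepsilon)$-approximation. For polynomially bounded charges the ratio is $8$.*

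**Proof.** Algorithm $A_{round}$ runs in polynomial time. There are at most $n$ classes, and each $q_K$ is an integer of size at most $c(E)$. So the encoding length of (1) and (2) is polynomial in the instance size, independently of $z$. Together with Lemma 2.6, this shows that Fact 4 applies.

A test fails only if $\mathcal Q_B=\emptyset$, that is, only if $B<C^*$. In particular, it succeeds at $c(E)$. The binary search maintains a successful upper end and a failed lower end, the latter initially $-1$. Since $C^*$ is an integer, it stops with $B\le C^*$. By Lemma 2.6, the output is feasible and costs at most $(2\beta+4)C^*$.

Take a rational $\beta\in(2,2+\varepsilon/2]$ in general, and $\beta=2$ for polynomially bounded charges. ∎

## 3 An approximation algorithm for $\alpha$-fault-tolerant GP2P

We now adopt the worst-case failure model of [5]. Each vertex has a nonnegative integer supply $s(v)$ and a nonnegative integer demand $\omega(v)$. The supplies of up to $\alpha\le n$ vertices may be lost, although these vertices continue to relay flow. The purchased network must meet all demands after any such failure.

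The supply that a set $A$ is sure to retain is
$$\sigma(A)=\min_{|R|\le\alpha}s(A\setminus R).$$
In this section $A$ is *good* if $\sigma(A)\ge\omega(A)$. A network survives every failure exactly when all its components are good. For disjoint sets we have $\sigma(A\cup A')\ge\sigma(A)+\sigma(A')$, so (U) holds.

The model also covers facility opening costs. To charge $f(v)$ for using the supply at $v$, move that supply to a new leaf, joined to $v$ by an edge of cost $f(v)$.

### 3.1 The concentrated $\alpha$-supply problem

Consider the concentrated problem with this new meaning of good. Let $\Theta=\{0\}\cup\{s(v):v\in V\}$, and for $t\in\Theta$ put $s_t(A)=\sum_{v\in A}\min\{s(v),t\}$.

**Lemma 3.1.** $\sigma(A)=\max_{t\in\Theta}\{s_t(A)-\alpha t\}$.

**Proof.** For $|R|\le\alpha$ we have $s(A\setminus R)\ge s_t(A\setminus R)\ge s_t(A)-\alpha t$. If $|A|\le\alpha$, then $t=0$ attains $\sigma(A)=0$. Otherwise let $t$ be the $(\alpha+1)$-st largest supply in $A$. Then $s_t(A)-\alpha t$ is the sum of all supplies in $A$ except the $\alpha$ largest, which is $\sigma(A)$. ∎

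For an instance $\langle D,\mathcal P,K\rangle$ and $t\in\Theta$, define prizes and a quota by $p_t(K)=0$ and
$$p_t(P)=\max\{0,\ s_t(P)-\omega(P)\}\ \text{ for }P\ne K,\qquad Q_t=\alpha t+\omega(K)-s_t(K).$$

**Lemma 3.2.** *A union $U$ of parts that includes $K$ is good if and only if, for some $t\in\Theta$, its parts have total $p_t$-prize at least $Q_t$.*

**Proof.** If $U$ is good, Lemma 3.1 gives a $t$ with $s_t(U)-\alpha t\ge\omega(U)$. Equivalently,
$$\sum_{P\subseteq U,\ P\ne K}\bigl(s_t(P)-\omega(P)\bigr)\ge Q_t.$$
Replacing the negative terms by zero preserves this inequality.

Conversely, suppose that the parts of $U$ have $p_t$-prize at least $Q_t$. Let $U'$ be the union of $K$ and those parts of $U$ whose prize is positive. Then $s_t(U')-\alpha t\ge\omega(U')$, so $U'$ is good by Lemma 3.1. The other parts of $U$ are good by the definition of an instance. Hence $U$ is good by (U). ∎

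### 3.2 An $(8+\varepsilon)$-approximation algorithm for $\alpha$ failures

**Theorem 3.3.** *For every fixed $\varepsilon>0$, the $\alpha$-fault-tolerant GP2P problem has a deterministic polynomial time $(8+\varepsilon)$-approximation, with $\alpha$ part of the input. For polynomially bounded supplies and demands the ratio is $8$.*

**Proof.** By Lemma 3.2, the optimum of a concentrated instance is the smallest optimum among at most $n+1$ quota instances, one for each $t\in\Theta$. Solve each by Lemma 2.1 or Lemma 2.2, and keep the cheapest solution. If none has a solution, report that there is none. This gives an algorithm $A_{conc}$ with the same ratio $\beta$ as before. Sections 2.2 and 2.3 use only (U) and $A_{conc}$, so they apply unchanged. ∎

## 4 Other constraints closed under disjoint union

Since Sections 2.2 and 2.3 make no use of the charges, they prove a general statement.

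**Theorem 4.1.** *Let the good sets be any family satisfying (U). Suppose that a polynomial time algorithm decides whether a concentrated instance has a solution and, if so, returns a $\beta$-approximate one. Then the problem of finding a cheapest edge set with all components good has a polynomial time $(2\beta+4)$-approximation.*

As an example, consider the *multi-root covering Steiner* problem of [16]. Each vertex $v$ has a list of pairs $(X,q)$ with $X\subseteq V$. For each pair, the component of $v$ must contain at least $q$ vertices of $X$. When only one vertex has a nonempty list, this is the covering Steiner problem [7, 12].

**Corollary 4.2.** *A polynomial time $\beta$-approximation for covering Steiner, on graphs with at most $2n$ vertices, yields a $(2\beta+4)$-approximation for the multi-root version on $n$ vertices.*

**Proof.** Call a set good if it meets the requirements of all its vertices. Then (U) holds. In a concentrated instance, every part other than $K$ already meets its own requirements, so only those of the vertices in $K$ matter.

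Contract each part, and attach to it one zero-cost leaf for each of its original vertices. Give the root $K$ all the requirements of its vertices, with each $X$ replaced by the leaves representing $X\cap D$. This is an equivalent covering Steiner instance on at most $2n$ vertices. It has a solution exactly when the whole component of the root meets the requirements. Apply Theorem 4.1. ∎

We do not claim that the constant 8 is best possible. In particular, it remains open whether GP2P is harder to approximate than Steiner forest and $k$-MST.
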